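# Sharp bounds and classification for the R-groups of inner forms of $SL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a central division algebra of dimension $d^2$ over a $p$-adic field $F$. Choiy and Goldberg showed that each Knapp–Stein $R$-group of $SL_m(D)$ embeds in the corresponding $R$-group of $SL_{md}(F)$. We prove that the index of this embedding, times the multiplicity in the induced representation, divides $d$. The reason is a general multiplicity theorem: every irreducible representation of $GL_m(D)$ restricts to $SL_m(D)$ with multiplicity dividing $d$. We find exactly which values occur. We classify the $R$-groups and cocycles of each $SL_m(D)$, and we list the groups for which $R$-groups always transfer, cocycles always split, or ellipticity always transfers.

## 1. Introduction

Let $F$ be a non-archimedean local field whose residue field has order $q$ and characteristic $p$. Whenever $R$-groups are mentioned we assume $\operatorname{char}F=0$. Theorems B and E below hold in every characteristic.

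Let $D$ be a central division algebra of dimension $d^2$ over $F$. Put
$$\tilde G=GL_m(D),\qquad G=SL_m(D),\qquad n=md.$$
For an irreducible smooth representation $\pi$ of $\tilde G$, let $\mu(\pi)$ be the common multiplicity of the constituents of $\pi|_G$.

Let $\tilde M$ be a Levi subgroup of $\tilde G$, and let $\sigma$ be a discrete series representation of $M=\tilde M\cap G$. Choose a discrete series $\tilde\sigma$ of $\tilde M$ whose restriction contains $\sigma$, with multiplicity $\mu(\tilde\sigma)$. Restrict the Jacquet–Langlands transfer of $\tilde\sigma$ to the corresponding Levi subgroup of $SL_n(F)$, and let $\sigma^*$ be a constituent. We write:

- $R$ and $R^*$ for the Knapp–Stein $R$-groups of $\sigma$ and $\sigma^*$;
- $\eta\in H^2(R,\mathbb C^\times)$ for the class defined by the normalized intertwining operators of $\sigma$;
- $\nu(\sigma)$ for the multiplicity of a constituent of the parabolically induced representation $\operatorname{Ind}(\sigma)$. It is the same for all constituents, and it is $1$ exactly when $\eta$ is trivial.

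### Previous results

For $D=F$, restriction is multiplicity free [T], and the $R$-groups are abelian and were computed in [GK, Go]. The main theorem of Choiy and Goldberg [CG] is the inclusion $R\subseteq R^*$, together with the identification of $R^*$ with Arthur's $R$-group.

Hiraga and Saito [HS] described $\operatorname{End}_G(\pi)$ in terms of the Langlands parameter of $\pi$. Aubert, Baum, Plymen and Solleveld [ABPS1] extended this to all irreducible $\pi$ and all characteristics. Using [HS], Chao and Li [CL] described $R$ and $\eta$ on the dual side, as conjectured by Arthur. They also gave examples with $R\ne R^*$ and examples with $\eta$ nontrivial. A nontrivial cocycle for $SL_5(D)$ with $d=2$ appears in [ABPS2, Example 5.5].

These results express the invariants of a given representation through its parameter. They do not determine which values the invariants take. The standard general bound is that $\mu(\pi)^2$ divides the number of self-twists of $\pi$ (see [C, §3]), a number that can be as large as $n^2$.

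### New results

Let $d_F$ be the largest divisor of $d$ whose prime-to-$p$ part divides $q-1$:
$$d_F=p^{v_p(d)}\gcd(d,q-1).$$

**Theorem A.**

1. For all $m$, $M$ and $\sigma$, the integer $\mu(\tilde\sigma)\,[R^*:R]\,\nu(\sigma)$ divides $d_F$.
2. If a prime $\ell$ divides this integer, then the $\ell$-primary part of $R^*$ can be generated by $2v_\ell(d)$ elements.
3. Conversely, let $i,\nu$ be positive integers with $i\nu\mid d_F$. For every $m>2i\nu^2$ there is a pair $(M,\sigma)$ for $SL_m(D)$ with $[R^*:R]=i$ and $\nu(\sigma)=\nu$.

**Theorem B.** For every $m\ge1$, the multiplicities $\mu(\pi)$ of the irreducible representations $\pi$ of $GL_m(D)$ are exactly the divisors of $d_F$. Each is attained by a tempered representation.

For example, if $D$ is a quaternion algebra, then $\mu(\pi)\le2$ for every $m$ and every $F$. Moreover $R\neq R^*$ then forces the cocycle to split.

The difficulty in the upper bounds lies at the prime $p$. There the group of self-twists can have large rank, and the contributions of many inducing factors could a priori accumulate.

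**Theorem C.** Fix $F$, $D$ and $m$. For a prime $\ell$ put
$$b(\ell)=\begin{cases}2\ell&\text{if }\ell^2\mid d,\text{ or if }\ell=2\text{ and }q\not\equiv3\pmod 4,\\ 2\ell+1&\text{otherwise.}\end{cases}$$

1. $R=R^*$ for all $(M,\sigma)$ if and only if $\gcd(d_F,m!)=1$.
2. $\eta$ is trivial for all $(M,\sigma)$ if and only if $m<b(\ell)$ for every prime $\ell\mid d_F$.
3. The conditions "$\operatorname{Ind}(\sigma)$ has an elliptic constituent" and "$\operatorname{Ind}(\sigma^*)$ has an elliptic constituent" are equivalent for all $(M,\sigma)$ if and only if $\gcd(d_F,m)=1$.

For a finite abelian group $A$, let $A[s]$ denote its $s$-torsion subgroup. For $\xi\in H^2(A,\mathbb C^\times)$, let $\deg\xi$ be the common dimension of the irreducible projective representations of class $\xi$.

**Theorem D.** Suppose $p^2\nmid d$. Let $A'\subseteq A$ be finite abelian groups, let $\xi\in H^2(A',\mathbb C^\times)$, and put $g=[A:A']\deg\xi$. Then $(A,A',\xi)$ is isomorphic to $(R^*,R,\eta)$ for some $m$, $M$, $\sigma$ if and only if the following hold:

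1. $A$ is a quotient of $F^\times$;
2. $g$ divides $\gcd(|A|,d_F)$, and $A/gA$ can be generated by two elements;
3. $A'=A[\,|A|/g\,]$.

In particular, $R$ is then always a characteristic subgroup of $R^*$.

All four theorems follow from Theorem E in §4. That theorem classifies the triples $(R^*,R,\eta)$ for every fixed $(F,D,m)$, with no condition on $d$, by a finite criterion about abelian groups. When $p^2\mid d$ we give this criterion but no closed form like Theorem D.

The only deep inputs are the local Langlands correspondence and the results quoted in §2. The new ingredients are an existence lemma for irreducible parameters (§3), a transfer formula for the cocycle (§4), and an inequality that survives summation over the inducing factors (§5).

## 2. Preliminaries

### 2.1. Forms

Finite abelian groups are written additively. We write $X_{(\ell)}$ for the $\ell$-primary part of a group $X$, and $N_{(\ell)}=\ell^{v_\ell(N)}$ for an integer $N$. Put $\mathbf e(a)=\exp(2\pi ia)$ and $[s,t]=sts^{-1}t^{-1}$.

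A *form* on a finite abelian group $X$ is an alternating bi-additive map $\kappa:X\times X\to\mathbb Q/\mathbb Z$. Put
$$\deg\kappa=[X:\operatorname{rad}\kappa]^{1/2},\qquad h(\kappa)=|X|/\deg\kappa .$$
Every maximal isotropic subgroup has order $h(\kappa)$ and index $\deg\kappa$. Since $h(\kappa)^2=|X|\,|\operatorname{rad}\kappa|$ and cyclic subgroups are isotropic,
$$|X|\le h(\kappa)^2,\qquad h(\kappa)X=0. \tag{2.1}$$
Distinct primary parts of $X$ are orthogonal.

Taking commutators identifies $H^2(X,\mathbb C^\times)$ with the group of forms on $X$. The twisted group algebra attached to $\kappa$ is a product of matrix algebras of size $\deg\kappa$. Its centre is spanned by the basis elements indexed by $\operatorname{rad}\kappa$.

Suppose $X$ is a quotient of $\mathbb Z^2$. A form of order $t$ pulls back to $(u/t)\det$ with $\gcd(u,t)=1$, and this has radical $t\mathbb Z^2$. So on a group with two generators, the forms make up a cyclic group, and the degree of a form equals its order.

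For any $(X,\kappa)$ and any subgroup $Y\subseteq X$, put $Z=Y\cap Y^\perp$. Then
$$Z^\perp=Y+Y^\perp,\qquad \deg\kappa=\deg(\kappa|_Y)\,[X:Y+Y^\perp]\,\deg(\kappa|_{Y^\perp}). \tag{2.2}$$
To see this, pass to $\bar X=X/\operatorname{rad}\kappa$. The image $\bar Z$ is the radical of both $\bar Y$ and $\bar Y^\perp$, and $\bar Z^\perp=\bar Y+\bar Y^\perp$ has index $|\bar Z|$. Now use $|\bar X|=|\bar Y|\,|\bar Y^\perp|$.

### 2.2. Characters

Let $\Omega$ be the group of finite-order characters of $F^\times$. We also view these as characters of the Weil group $W_F$ and, through the reduced norm, of $\tilde G$ and $\tilde M$. The structure of $F^\times$ gives
$$\Omega\cong\mathbb Q/\mathbb Z\ \oplus\ \mathbb Z/(q-1)\ \oplus\ \Omega_1, \tag{2.3}$$
where $\Omega_1$ is a $p$-group containing $\mathbb Q_p/\mathbb Z_p$.

For $\beta\mid\alpha$ put $X_{\alpha,\beta}=\mathbb Z/\alpha\oplus\mathbb Z/\beta$, with standard generators $e_1,e_2$. By (2.3), $X_{\alpha,\beta}$ embeds in $\Omega$ if and only if the prime-to-$p$ part of $\beta$ divides $q-1$.

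### 2.3. Parameters and restriction

A *parameter* is a finite-dimensional semisimple representation of $W_F\times SL_2(\mathbb C)$, smooth on the first factor and algebraic on the second. For a parameter or an irreducible representation $\rho$, let $X(\rho)$ be the group of characters $x$ of $F^\times$ with $\rho\otimes x\cong\rho$. It is a finite subgroup of $\Omega$.

We use the following three published results.

**(I) The local Langlands correspondence** (see [ABPS1, §2]). Irreducible representations $\pi$ of $\tilde G$ correspond bijectively, and compatibly with twists, to the $n$-dimensional parameters $\phi$ whose irreducible summands have dimension divisible by $d$. Discrete series correspond to irreducible parameters that are bounded on $W_F$. If $\tilde\sigma$ is a discrete series of $\tilde M$, then $\operatorname{Ind}(\tilde\sigma)$ is irreducible, and its parameter is the sum of the parameters of the factors of $\tilde\sigma$.

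**(II) Restriction** [HS, Chapter 2]. For $x\in X(\pi)$ choose an isomorphism $I_x:\pi\to\pi\otimes x$. The restriction $\pi|_G$ is semisimple of finite length, and the $I_x$ form a basis of $\operatorname{End}_G(\pi)$. The same holds for $M\subset\tilde M$.

Define a form $\kappa_\pi$ on $X(\pi)$ by $[I_x,I_y]=\mathbf e(\kappa_\pi(x,y))$. By (II),
$$\mu(\pi)=\deg\kappa_\pi. \tag{2.4}$$

**(III) The Hiraga–Saito theorem** ([HS, Lemma 12.5]; in this generality, [ABPS1, §3]). Let $S$ be the group of $s\in SL_n(\mathbb C)$ such that $s\phi s^{-1}=\phi\otimes x$ for some $x$. Let $\mathcal Z$ be the image in $\mathcal S=S/S^\circ$ of the centre of $SL_n(\mathbb C)$. Then $s\mapsto x$ gives a central extension
$$1\to\mathcal Z\to\mathcal S\to X(\pi)\to1 .$$
The Kottwitz character $\chi_G$ of the centre of $SL_n(\mathbb C)$ has order $d$ and factors through $\mathcal Z$. The algebra $\operatorname{End}_G(\pi)$ is isomorphic to the $\chi_G$-isotypic summand of $\mathbb C[\mathcal S]$, compatibly with the gradings by $X(\pi)$.

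We put (III) in a more convenient form. Write $\chi_G(z)=z^{rm}$, where $r$ is a unit modulo $d$. The centralizer of $\phi$ in $GL_n(\mathbb C)$ is $C=\prod_\psi GL(\operatorname{Hom}(\psi,\phi))$, where $\psi$ runs over the distinct irreducible summands of $\phi$. Define a character of $C$ by
$$\delta\big((g_\psi)\big)=\prod_\psi(\det g_\psi)^{\dim\psi/d}.$$
Then $\delta^d=\det$. So $\delta$ takes finitely many values on $C\cap SL_n(\mathbb C)$ and is trivial on $S^\circ$. Also $\delta(z)=z^m$ for scalars $z$. Hence $\delta^r$ induces $\chi_G$ on $\mathcal Z=(C\cap SL_n(\mathbb C))/S^\circ$. Therefore (III) gives
$$\mathbf e(\kappa_\pi(x,y))=\delta([s_x,s_y])^r. \tag{2.5}$$
Here and below, $s_x$ denotes any invertible operator that conjugates the parameter at hand to its twist by $x$. We need not require $\det s_x=1$, because rescaling does not change commutators.

### 2.4. R-groups

The next proposition restates results of [Go], [CG, §§4–5] and [CL]. We include the argument for the form in which we use it.

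**Proposition 2.1.** Put $\pi=\operatorname{Ind}(\tilde\sigma)$, $X=X(\pi)$, $Y=X(\tilde\sigma)$ and $\kappa=\kappa_\pi$. There is an isomorphism $R^*\cong X/Y$ under which
$$R=(Y+Y^\perp)/Y\cong Y^\perp/(Y\cap Y^\perp),$$
and $\eta$ is the form induced by $\kappa|_{Y^\perp}$. Moreover $\mu(\tilde\sigma)=\deg(\kappa|_Y)$, $\nu(\sigma)=\deg\eta$, and
$$\mu(\pi)=\mu(\tilde\sigma)\,[R^*:R]\,\nu(\sigma). \tag{2.6}$$

*Proof.* By [Go, Theorem 2.4] and [CG, §4], the relation $w\tilde\sigma\cong\tilde\sigma\otimes x$ defines an isomorphism $R^*\cong X/Y$. Also, the Plancherel measures of $\sigma$ and $\sigma^*$ vanish at the same roots, so $R=\{w\in R^*:w\sigma\cong\sigma\}$.

Write $\tilde\sigma|_M=\bigoplus_\tau\tau\otimes U_\tau$, with multiplicity spaces $U_\tau$. Restricting functions to $G$ gives
$$\pi|_G=\bigoplus_\tau\operatorname{Ind}(\tau)\otimes U_\tau .$$
Let $x\in X$ correspond to $w\in R^*$. Choose a representative of $w$ in $G$, equal to $1$ if $x\in Y$. We may take $I_x$ to be the composite of three maps:

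- the normalized intertwining operator $\pi\to\operatorname{Ind}(w\tilde\sigma)$;
- the map induced by an isomorphism $T_x:w\tilde\sigma\to\tilde\sigma\otimes x$;
- multiplication of functions by $(x\circ\operatorname{Nrd})^{-1}$.

The last map does not change restrictions to $G$. The first is compatible with restriction up to normalization, since it is defined by integrals over unipotent subgroups. So $I_x$ maps the $\sigma$-summand onto the $w\sigma$-summand. If $w\in R$, it acts on the $\sigma$-summand as $A_w\otimes u_x$, where $A_w$ is the Knapp–Stein operator and $u_x\in GL(U_\sigma)$.

For $y\in Y$, the operator $I_y$ is induced by $T_y$. By (II), these $T_y$ form a basis of $\prod_\tau\operatorname{End}(U_\tau)$. Hence $\dim U_\sigma=\deg(\kappa|_Y)$, and the summands above are the joint eigenspaces of the $I_z$ with $z\in Z=Y\cap Y^\perp$. Thus $w\in R$ if and only if $x\in Z^\perp=Y+Y^\perp$.

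If $x\in Y^\perp$, then $u_x$ commutes with all $u_y$ for $y\in Y$, so it is a scalar. The commutator form of the $A_w$ is therefore induced by $\kappa|_{Y^\perp}$. The $A_w$ form a basis of $\operatorname{End}_G(\operatorname{Ind}\sigma)$ by [Si], so $\nu(\sigma)=\deg\eta$. Finally, (2.6) follows from (2.2) and (2.4). ∎

## 3. Irreducible parameters

For an irreducible parameter $\psi$, Schur's lemma defines a form $c_\psi$ on $X(\psi)$ by $[s_x,s_y]=\mathbf e(c_\psi(x,y))$. Twisting $\psi$ changes neither $X(\psi)$ nor $c_\psi$.

**Lemma 3.1.** Let $H\subset\Omega$ be a finite subgroup, $c$ a form on $H$, and $N\ge1$.

1. If $\psi$ is irreducible of dimension $N$, with $H\subseteq X(\psi)$ and $c_\psi|_H=c$, then $h(c)\mid N$.
2. If $h(c)\mid N$, there is a bounded irreducible $\psi$ of dimension $N$ with $X(\psi)=H$ and $c_\psi=c$.

*Proof.* (1) Let $A\subseteq H$ be maximal isotropic. The operators $s_a$, $a\in A$, commute, so they can be rescaled to form a representation of $A$. For $w\in W_F$, the operator $\psi(w)$ permutes the eigenspaces of $A$, multiplying the eigencharacter by $a\mapsto a(w)$. Every character of $A$ has the form $a\mapsto a(w)$. So all $|A|=h(c)$ eigenspaces have the same dimension.

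(2) We induce a sufficiently general twist of a Heisenberg representation.

*Step 1: the Heisenberg representation.* Let $Z=\operatorname{rad}c$, and let $K/F$ be the abelian extension of degree $|Z|$ cut out by $Z$. Restriction identifies $H/Z$ with a group of characters of $W_K$.

Let $x\mapsto t_x$ be an irreducible projective representation of $H/Z$ on a space $V_0$, with commutator form $c$. Then $\dim V_0=\deg c$, and the $t_x$ form a basis of $\operatorname{End}V_0$. Define a homomorphism $a:\operatorname{Gal}(F^{\rm sep}/K)\to H/Z$ by
$$\mathbf e\big(c(x,a(w))\big)=x(w)\quad\text{for all }x\in H.$$
Tate's theorem [Se, §6] says that continuous complex projective representations of the absolute Galois group of a local field lift to linear ones. So $w\mapsto t_{a(w)}$ lifts to a representation $\rho_0$ with finite image, and
$$t_x\,\rho_0(w)\,t_x^{-1}=x(w)\rho_0(w).$$
Hence $\rho_0\otimes\rho_0^\vee\cong\bigoplus_{x\in H/Z}x$. It follows that $\rho_0$ is irreducible and that its group of self-twists is exactly $H/Z$.

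For $g\in W_F$ we have $a(gwg^{-1})=a(w)$. So $\rho_0^g=\rho_0\otimes\lambda_g$ for a finite-order character $\lambda_g$ of $W_K$.

*Step 2: the twist.* Let $g$ run over fixed representatives of the nontrivial elements of $\operatorname{Gal}(K/F)$. Let $E$ be a common multiple of $h(c)$ and the orders of these $\lambda_g$. We claim that there is a unitary character $\theta$ of $K^\times$ with
$$(\theta^g/\theta)^E\ne1\quad\text{for all these }g. \tag{3.1}$$

Take $u=1+\varpi_F^j\alpha$, where $K=F(\alpha)$, $\varpi_F$ is a uniformizer, and $j$ is large. Each $g(u)/u$ is close to $1$ and different from $1$. It therefore has infinite order, because $K$ has finitely many roots of unity.

Choose a finite quotient of $\mathcal O_K^\times$, by an open subgroup, in which each $(g(u)/u)^E$ has order at least $[K:F]$. For each $g$, at most a fraction $1/[K:F]$ of the characters of this quotient are trivial on $(g(u)/u)^E$. There are only $[K:F]-1$ elements $g$, so some character is nontrivial on all these elements. Any unitary extension of it to $K^\times$ satisfies (3.1).

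*Step 3: induction.* Put $\rho_1=\rho_0\otimes\theta$ and $\rho=\operatorname{Ind}_{W_K}^{W_F}\rho_1$. Then $\dim\rho=|Z|\deg c=h(c)$.

Let $x$ be a character of $W_F$ of order dividing $E$. Then $\rho_1\otimes x\not\cong\rho_1^g$ for each of our $g$. Otherwise $\lambda_g\theta^g\theta^{-1}x^{-1}$ would lie in $H/Z$, which is killed by $E$ by (2.1), and this contradicts (3.1). Taking $x$ trivial, Mackey's criterion shows that $\rho$ is irreducible.

Now let $x\in X(\rho)$. Comparing determinants shows that its order divides $h(c)$. Since $\rho_1\otimes x$ occurs in $\rho|_{W_K}$, the previous paragraph forces $\rho_1\otimes x\cong\rho_1$. So $x|_{W_K}\in H/Z$, that is, $x\in H$.

Conversely, every $x\in H$ fixes $\rho_1$ and hence fixes $\rho$. The operator $s_x$ preserves the $\rho_1$-isotypic subspace $V_0$ and acts there as a multiple of $t_x$. Thus $X(\rho)=H$ and $c_\rho=c$.

Finally, take $\psi=\rho\boxtimes\operatorname{Sym}^{N/h(c)-1}(\mathbb C^2)$. ∎

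## 4. The transfer formula and the classification

Let $H\subseteq X\subset\Omega$ be finite groups, and let $c$ be a form on $H$. Given $x,y\in X$, put $B=\langle x,y\rangle$, and let $f:\mathbb Z^2\to X$ send the standard basis to $x,y$. Let $u,v$ be the images under $f$ of a positively oriented basis of the lattice $f^{-1}(H)$. They generate $H\cap B$. Define
$$(\operatorname{Tr}c)(x,y)=[X:H+B]\;c(u,v). \tag{4.1}$$
This does not depend on the chosen basis. It is the usual corestriction from $H$ to $X$, although we will not need that fact. If $H=X$, then $\operatorname{Tr}c=c$.

**Lemma 4.1.** Let $\psi$ be an irreducible parameter with $X\cap X(\psi)=H$ and $c_\psi|_H=c$. Consider the parameter $V=\bigoplus_{a\in X/H}V_a$, where $V_a\cong\psi\otimes a$. For $x,y\in X$, the commutator $[s_x,s_y]$ acts on each $V_a$ by a scalar $\lambda_a$, and
$$\prod_a\lambda_a=\mathbf e\big((\operatorname{Tr}c)(x,y)\big).$$
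Moreover $\operatorname{Tr}c$ is a form on $X$.

By Lemma 3.1(2) such a $\psi$ exists for every $(H,c)$. So $\operatorname{Tr}c$ is always a form.

*Proof.* The $V_a$ are pairwise non-isomorphic, so the centralizer of the parameter is the torus $T=(\mathbb C^\times)^{X/H}$. All the possible operators $s_x$, for $x\in X$, form an extension $\Gamma$ of $X$ by $T$, and $s_xV_a=V_{a-x}$.

The product of coordinates $\varepsilon:T\to\mathbb C^\times$ is $\Gamma$-invariant. Hence $\Gamma/\ker\varepsilon$ is a central extension of $X$, and $\prod_a\lambda_a$ is its commutator pairing. In particular it is an alternating bicharacter in $(x,y)$. It remains to prove the formula.

Both sides are unchanged when $f$ is composed with an element of $SL_2(\mathbb Z)$. By elementary divisors we may assume $f^{-1}(H)=\alpha\mathbb Z\oplus\beta\mathbb Z$ with $\alpha,\beta>0$. Then $u=\alpha x$ and $v=\beta y$.

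Put $s=s_x$ and $t=s_y$. We use the identities $[s's'',t]=s'[s'',t]s'^{-1}[s',t]$ and $[s,t't'']=[s,t']\,t'[s,t'']t'^{-1}$. They give, in the commutative group $T$,
$$[s^\alpha,t^\beta]=\prod_{i=0}^{\alpha-1}\prod_{j=0}^{\beta-1}(s^it^j)\,[s,t]\,(s^it^j)^{-1}.$$

The operators $s^\alpha$ and $t^\beta$ preserve $V_a$ and realize its self-twists by $u$ and $v$. So the left side acts on $V_a$ by $\mathbf e(c(u,v))$. The right side acts by $\prod_{i,j}\lambda_{a+ix+jy}$. The indices $a+ix+jy$ run once through a coset of $(H+B)/H$ in $X/H$. Multiplying over the $[X:H+B]$ cosets proves the formula. ∎

**Definition.** Let $X\subset\Omega$ be a finite subgroup. An *orbit datum* for $X$ is a triple $(H,c,k)$, where $H\subseteq X$ is a subgroup, $c$ is a form on $H$, and $k\ge1$ is an integer with
$$h(c)\mid kd .$$
Its *size* is $k[X:H]$, and its *form* is $k\operatorname{Tr}c$.

A triple $(X,Y,\kappa)$ is *$m$-admissible* if there are orbit data $(H_j,c_j,k_j)$ for $X$, with repetitions allowed, such that
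$$m=\sum_jk_j[X:H_j],\qquad Y=\bigcap_jH_j,\qquad \kappa=\sum_jk_j\operatorname{Tr}c_j .$$

By (2.1), an $m$-admissible triple has $|X|\le n^2$. So listing these triples up to isomorphism is a finite problem.

**Theorem E.**

1. Let $\pi$ be an irreducible representation of $GL_m(D)$, and let $X$ be any subgroup of $X(\pi)$. Let $Y\subseteq X$ be the subgroup that fixes each irreducible summand of the parameter of $\pi$. Then $(X,Y,\kappa_\pi|_X)$ is $m$-admissible.
2. Every $m$-admissible triple equals $(X(\pi),X(\tilde\sigma),\kappa_\pi)$, with $\pi=\operatorname{Ind}(\tilde\sigma)$, for some discrete series $\tilde\sigma$ of $\tilde M=\prod_jGL_{k_j}(D)^{[X:H_j]}$.

*Proof.* The integer $r$ in (2.5) matters only modulo $d$, so we choose it prime to $|X|$. Multiplying a form on a subgroup of $X$ by $r$ then does not change its radical.

(1) The multiset of irreducible summands of the parameter $\phi$ is stable under $X$. So we can write
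$$\phi=\bigoplus_j\ \bigoplus_{a\in X/H_j}\psi_j\otimes a,\qquad H_j=X\cap X(\psi_j),\quad \dim\psi_j=k_jd, \tag{4.2}$$
where the $\psi_j$ are irreducible and need not be distinct. Clearly $m=\sum k_j[X:H_j]$ and $Y=\bigcap H_j$.

Choose the $s_x$ block diagonal with respect to the index $j$. Then $[s_x,s_y]$ acts on the summand $(j,a)$ by a scalar $\lambda_{j,a}$, and
$$\delta([s_x,s_y])=\prod_{j,a}\lambda_{j,a}^{k_j}.$$
By (2.5) and Lemma 4.1,
$$\kappa_\pi|_X=\sum_jk_j\operatorname{Tr}c_j,\qquad c_j=r\,c_{\psi_j}|_{H_j}. \tag{4.3}$$
Lemma 3.1(1) gives $h(c_j)\mid k_jd$.

(2) By Lemma 3.1(2), choose bounded irreducible $\psi_j$ of dimension $k_jd$ with $X(\psi_j)=H_j$ and $rc_{\psi_j}=c_j$. Twist them by unitary unramified characters so that $\det\psi_i/\det\psi_j$ has infinite order for $i\ne j$. Then no $\psi_i$ is a twist of another $\psi_j$ by an element of $\Omega$.

Define $\phi$ by (4.2). By (I) it is the parameter of $\pi=\operatorname{Ind}(\tilde\sigma)$ for a discrete series $\tilde\sigma$ of $\tilde M$, and $X(\tilde\sigma)=\bigcap H_j=Y$.

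Clearly $X\subseteq X(\pi)$. If $x\in X(\pi)$, then $\psi_1\otimes x\cong\psi_j\otimes a$ for some $j$ and some $a\in X$. This forces $j=1$ and $x\in a+H_1\subseteq X$. So $X(\pi)=X$, and (4.3) gives $\kappa_\pi=\kappa$. ∎

Combining Theorem E with Proposition 2.1 gives the classification.

**Corollary 4.2.** Up to isomorphism, the triples $(R^*,R,\eta)$ that occur for $SL_m(D)$ are exactly the triples
$$\big(X/Y,\ (Y+Y^\perp)/Y,\ \text{the form induced by }\kappa|_{Y^\perp}\big)$$
with $(X,Y,\kappa)$ $m$-admissible. In particular, the list depends on $D$ only through $d$.

**The basic orbit datum.** Suppose that $X=X_{\alpha,\beta}$ is embedded in $\Omega$, and that $t$ divides both $\beta$ and $d$. Let $\omega_t$ be the form on $X$ with $\omega_t(e_1,e_2)=1/t$. It has radical $tX$ and degree $t$, and $h(\omega_t)=\alpha\beta/t$.

Let $\gamma_t$ be the form on $X[t]\cong(\mathbb Z/t)^2$ with $\gamma_t\big(\tfrac\alpha te_1,\tfrac\beta te_2\big)=1/t$. Then $h(\gamma_t)=t$. Evaluating (4.1) at $(e_1,e_2)$ gives $\operatorname{Tr}\gamma_t=\omega_t$. Thus
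$$\Delta_t=(X[t],\gamma_t,1)$$
is an orbit datum of size $\alpha\beta/t^2$ and form $\omega_t$.

## 5. Proofs of Theorems A and B

The degree of a sum of forms can be as large as the product of their degrees. So it would not suffice to bound the degree of each term in (4.3). We use instead an inequality that passes to sums.

**Proposition 5.1.** Let $(X,Y,\kappa)$ be $m$-admissible, with $X$ an $\ell$-group. If $\kappa(x,y)$ has order $t>1$, then
$$t^2\,[X:\langle x,y\rangle]\le d_{(\ell)}^2 .$$

*Proof.* Put $B=\langle x,y\rangle$. In $\mathbb Q_\ell/\mathbb Z_\ell$, the order of a sum is at most the largest order of a summand. So for one of the orbit data $(H,c,k)$, the element
$$k\,[X:H+B]\,c(u,v)$$
has order at least $t$, with $u,v$ as in (4.1). Since this element is nonzero, $c(u,v)$ has order at least $t\,k_{(\ell)}[X:H+B]$.

The elements $u,v$ generate $H\cap B$, so the order of $c(u,v)$ is the degree of $c|_{H\cap B}$. Therefore
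$$t^2k_{(\ell)}^2[X:H+B]^2\le|H\cap B|.$$
On the other hand, $h(c)$ is a power of $\ell$ that divides $kd$. So (2.1) gives
$$|H\cap B|\,[H+B:B]=|H|\le h(c)^2\le k_{(\ell)}^2d_{(\ell)}^2 .$$
Combining the two inequalities and cancelling $k_{(\ell)}^2$, we get
$$t^2[X:B]\le t^2[X:H+B]^2[H+B:B]\le d_{(\ell)}^2 .\qquad∎$$

**Corollary 5.2.** For every irreducible representation $\pi$ of $GL_m(D)$, the multiplicity $\mu(\pi)$ divides $d_F$. If a prime $\ell$ divides $\mu(\pi)$, then $X(\pi)_{(\ell)}$ can be generated by $2v_\ell(d)$ elements.

*Proof.* Let $\ell\mid\mu(\pi)$. Put $X=X(\pi)_{(\ell)}$ and $\kappa=\kappa_\pi|_X$. Then $\deg\kappa=\mu(\pi)_{(\ell)}>1$. By Theorem E(1), Proposition 5.1 applies to $(X,\kappa)$.

Choose $x,y$ such that the order $t$ of $\kappa(x,y)$ is maximal, and put $B=\langle x,y\rangle$. Then $tX\subseteq\operatorname{rad}\kappa$, so the image of $B$ in $X/\operatorname{rad}\kappa$ has order at most $t^2$. Hence
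$$(\deg\kappa)^2\le t^2[X:B]\le d_{(\ell)}^2 ,$$
and $\mu(\pi)_{(\ell)}$ divides $d$.

Since $t\ge\ell$, we also have $[X:B]\le\ell^{2v_\ell(d)-2}$. This gives the bound on the number of generators.

Finally, suppose $\ell\ne p$. By (2.3), $X$ has a cyclic subgroup of index dividing $q-1$. This subgroup is isotropic, so $\deg\kappa$ divides $q-1$. ∎

**Proof of Theorem B.** By Corollary 5.2, it remains to realize each $t\mid d_F$. The group $X_{tm,t}$ embeds in $\Omega$. Its orbit datum $\Delta_t$ has size $m$, and its form has degree $t$. Theorem E(2) and (2.4) give a tempered $\pi$ with $\mu(\pi)=t$. ∎

**Proof of Theorem A.** Parts (1) and (2) follow from Proposition 2.1 and Corollary 5.2.

For (3), put $t=i\nu$, and choose $\epsilon\in\{1,2\}$ with $\epsilon\equiv m\pmod 2$. Take $X=X_{\epsilon t,t}\subset\Omega$ and $Y=\langle\nu e_2\rangle$, which is cyclic of order $i$. The integer $m'=m-2i\nu^2-\epsilon$ is even and nonnegative. Use the following orbit data:

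- $\Delta_t$, of size $\epsilon$ and form $\omega_t$;
- $(Y,0,2/\epsilon)$, of size $2i\nu^2$ and form $0$;
- $(X,(-1)^j\omega_t,\epsilon)$ for $1\le j\le m'/\epsilon$, each of size $\epsilon$ and form $(-1)^j\epsilon\omega_t$.

The divisibility conditions hold because $i\mid d$ and $h(\omega_t)=\epsilon t\mid\epsilon d$. The sizes add up to $m$, and the subgroups intersect in $Y$. The forms add up to $\omega_t$ if $\epsilon=1$, and to $\pm\omega_t$ if $\epsilon=2$.

The group $Y$ is isotropic, and $Y^\perp=\langle ie_1,e_2\rangle$ has index $i$. By Theorem E(2) and Proposition 2.1, we obtain $\sigma$ with $\mu(\tilde\sigma)=1$ and $[R^*:R]=i$. Then (2.6) gives $\nu(\sigma)=t/i=\nu$. ∎

## 6. Proof of Theorem C

We use Corollary 4.2 throughout.

### Part (1)

The index $[R^*:R]$ divides $d_F$. It also divides $m!$, because $R^*$ is a group of permutations of the at most $m$ factors of $\tilde M$. So $\gcd(d_F,m!)=1$ implies $R=R^*$.

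Conversely, let $\ell\le m$ be a prime dividing $d_F$.

- If $\ell\mid m$, take $X=X_{\ell m,\ell}$ with the single datum $\Delta_\ell$. Then $\kappa=\omega_\ell$ and $Y=\langle me_1,e_2\rangle\subseteq Y^\perp=\langle\ell e_1,e_2\rangle$.
- If $\ell\nmid m$, take $X=X_{\ell,\ell}$ with the data $(\langle e_1\rangle,0,1)$ and $(X,\omega_\ell,m-\ell)$. Then $\kappa=m\omega_\ell\ne0$ and $Y=Y^\perp=\langle e_1\rangle$.

In both cases $[R^*:R]=\ell$.

### Part (2): a nontrivial cocycle forces $m\ge b(\ell)$

Suppose $\eta\ne0$, and let $\ell$ be a prime dividing $\deg\eta$. Then $\ell\mid d_F$. Let $(X,Y,\kappa)$ be the $\ell$-primary part of the triple in Proposition 2.1. It is $m$-admissible by Theorem E(1), say with orbit data $(H_j,c_j,k_j)$. We have $\kappa\ne0$. Also $X/Y$ is not cyclic, since one of its subgroups carries a nonzero form.

Since $Y=\bigcap H_j$, either two of the $H_j$ are distinct proper subgroups, or some $X/H_j$ is not cyclic. In the first case $m\ge2\ell$. In the second case $m\ge\ell^2\ge2\ell$.

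It remains to show that if $m=2\ell$ and $\ell^2\nmid d$, then $\ell=2$ and $q\not\equiv3\pmod4$. Equality $m=2\ell$ leaves two possibilities:

(a) there are exactly two data, with $k_1=k_2=1$, and $H_1\ne H_2$ both have index $\ell$;

(b) $\ell=2$, and there is exactly one datum, with $k_1=1$ and $X/H_1\cong(\mathbb Z/2)^2$.

In both cases $h(c_j)\mid\ell$, so $\ell H_j=0$ by (2.1). By Corollary 5.2, $X$ can be generated by two elements.

In case (a), $X=H_1+H_2$ is killed by $\ell$, so $|X|\le\ell^2$. Then the $H_j$ are cyclic, so $c_j=0$ and $\kappa=0$. This is a contradiction.

In case (b), $c_1\ne0$, so $H_1\cong(\mathbb Z/2)^2$. Then $|X|=16$ and $4X=0$, so $X\cong X_{4,4}$. This group embeds in $\Omega$ only if $q\not\equiv3\pmod 4$.

### Part (2): existence for $m\ge b(\ell)$

Let $\ell\mid d_F$, and write $\omega=\omega_\ell$. The following table covers every $m\ge b(\ell)$.

| Case | $X$ | Orbit data | $\kappa$ |
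|---|---|---|---|
| $m>2\ell$, $\ell\nmid m$ | $X_{\ell,\ell}$ | $(\langle e_1\rangle,0,1)$, $(\langle e_2\rangle,0,1)$, $(X,\omega,m-2\ell)$ | $m\omega$ |
| $m>2\ell$, $\ell\mid m$, $\ell$ odd | $X_{\ell,\ell}$ | $(\langle e_1\rangle,0,1)$, $(\langle e_2\rangle,0,1)$, $(X,\omega,m-2\ell-1)$, $(X,-\omega,1)$ | $-2\omega$ |
| $\ell=2$, $m\ge6$ even | $X_{4,2}$ | $\Delta_2$, $(\langle e_1\rangle,0,2)$, and $(X,\omega,m-6)$ if $m>6$ | $\omega$ |
| $m=2\ell$, $\ell^2\mid d$ | $X_{\ell^2,\ell}$ | $\Delta_\ell$, $(\langle e_1\rangle,0,1)$ | $\omega$ |
| $\ell=2$, $m=4$, $q\not\equiv3 \pmod 4$ | $X_{4,4}$ | $\Delta_2$ | $\omega$ |

The first row generalizes the construction in [ABPS2, Example 5.5].

In each row $X$ embeds in $\Omega$ and the sizes add up to $m$. The conditions $h(c)\mid kd$ follow from $h(0)=|H|$ and from $h(\omega)=|X|/\ell$. In each row $Y=\ell X=\operatorname{rad}\kappa$. Hence $R=R^*\cong(\mathbb Z/\ell)^2$, and $\eta$ is nondegenerate.

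### Part (3)

Let $\tilde M$ have $k$ factors, so that $R\subseteq R^*\subseteq S_k$. We use Arthur's criterion [A, Proposition 2.1]. A constituent of the induced representation is elliptic if and only if the character of the corresponding projective representation of the $R$-group is nonzero at some regular element. An element is regular if it has no nonzero fixed vector in $\mathfrak a_M$. Here the regular elements are the $k$-cycles.

An abelian subgroup of $S_k$ that contains a $k$-cycle is generated by it. Its irreducible projective representations are then one-dimensional. So $\operatorname{Ind}(\sigma)$ has an elliptic constituent if and only if $R$ is generated by a $k$-cycle. The same holds for $\sigma^*$ and $R^*$.

The two conditions therefore differ exactly when $R^*$ is generated by a $k$-cycle and $R\ne R^*$. In that case all factors of $\tilde M$ have the same size, so $k\mid m$. Then $[R^*:R]>1$ divides $\gcd(d_F,m)$.

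Conversely, suppose a prime $\ell$ divides $\gcd(d_F,m)$. In the first example of Part (1), the parameter is the sum of $m$ distinct twists of one irreducible parameter. Twisting by $e_1$ permutes them cyclically. So $R^*$ is generated by an $m$-cycle, while $R\ne R^*$. ∎

## 7. Proof of Theorem D

**Lemma 7.1.** In the setting of Proposition 2.1, put $t=\deg\kappa$. Suppose that $X_{(\ell)}$ can be generated by two elements for each prime $\ell\mid t$. Put $g=\gcd(t,|R^*|)$. Then
$$[R^*:R]\deg\eta=g,\qquad R=R^*[\,|R^*|/g\,].$$

*Proof.* Write $X=X_1\oplus X_2$, where $X_1$ is the sum of the primary parts at the primes dividing $t$, and $X_2$ is the sum of the others. Decompose $Y$, $R$ and $R^*$ in the same way. Since $X_2\subseteq\operatorname{rad}\kappa$, we have $R_2=R_2^*$.

Choose a surjection $L=\mathbb Z^2\to X_1$. The form $\kappa$ pulls back to $(u/t)\det$ with $\gcd(u,t)=1$. Let $\Lambda\subseteq L$ be the preimage of $Y_1$, and put $N=[L:\Lambda]=|R_1^*|$. Then $g=\gcd(t,N)$.

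On $\Lambda$, the form $\det$ is $N$ times a unimodular form. This has two consequences.

First, $\kappa|_Y$ has order, and hence degree, $t/g$. So (2.6) gives $[R^*:R]\deg\eta=g$.

Second, the preimage in $L$ of $Y^\perp\cap X_1$ is
$$\{v\in L:\det(v,\Lambda)\subseteq t\mathbb Z\}=L\cap\tfrac tN\Lambda .$$
Since $\Lambda\subseteq L$, the preimage of $R_1$ is
$$\Lambda+\big(L\cap\tfrac tN\Lambda\big)=L\cap\big(\Lambda+\tfrac tN\Lambda\big)=L\cap\tfrac gN\Lambda .$$
Thus $R_1=R_1^*[N/g]$. As $|R_2^*|$ is prime to $N$, the formula for $R$ follows. ∎

**Necessity.** Assume $p^2\nmid d$. The hypothesis of Lemma 7.1 holds for $\ell\ne p$ by (2.3), and for $\ell=p$ by Corollary 5.2. The lemma, together with $t\mid d_F$, gives conditions (2) and (3). For (1), the quotient $X/Y$ is isomorphic to a subgroup of $X\subset\Omega$. By duality it is a quotient of $F^\times$.

**Sufficiency.** This direction needs no hypothesis on $d$. Write $A=A_1\oplus A_2$, where $A_1$ is the sum of the primary parts at the primes dividing $g$. By (2), $A_1\cong X_{\alpha,\beta}$ for some $\beta\mid\alpha$. Put
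$$X_1=X_{\operatorname{lcm}(\alpha,g),\,\operatorname{lcm}(\beta,g)},\qquad X=X_1\oplus A_2 .$$
By (1), both $A_1$ and $A_2$ embed in $\Omega$. So the prime-to-$p$ part of $\beta$ divides $q-1$. The same is true of $g$, since $g\mid d_F$. Hence $X_1$ embeds in $\Omega$. As $|X_1|$ and $|A_2|$ are coprime, $X$ embeds in $\Omega$.

Let $Y$ be the kernel of the natural map $X\to A$. It is contained in $X_1[g]$. For an integer $u$ prime to $g$, consider the two orbit data
$$(X_1[g],\,u\gamma_g,\,1)\qquad\text{and}\qquad(Y,\,0,\,|Y|).$$
Their subgroups intersect in $Y$. The sum $\kappa_u$ of their forms is killed by $g$, so $A_2$ lies in its radical. By (4.1), $\kappa_u(e_1,e_2)=u|A_2|/g$. Thus $\kappa_u=u\kappa_1$ has degree $g$.

By Theorem E(2), the triple $(X,Y,\kappa_u)$ occurs for some $m$, and it has $R^*\cong A$. Apply Lemma 7.1 with $t=g$, noting that $g$ divides $|A|$. Together with (3), it shows that $R=A'$. It also shows that the cocycle $\eta_u=u\eta_1$ has degree $g/[A:A']=\deg\xi$.

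The forms $\eta_1$ and $\xi$ have the same degree, and this degree divides $g$. So both have $A_2$ in their radical, and we may view them as forms on $A'\cap A_1$. This group has two generators. By §2.1, $\eta_1$ and $\xi$ are therefore elements of the same order in a cyclic group. Hence $\xi=u\eta_1$ for some unit $u$ modulo $\deg\xi$, and we can choose $u$ prime to $g$. For this $u$ we obtain $(R^*,R,\eta)\cong(A,A',\xi)$. ∎

**Remark 7.2.** The hypothesis $p^2\nmid d$ cannot be dropped from Theorem D, and the bound in Theorem A(2) is attained. Let $d=p^a$ with $a\ge2$, and let $[F:\mathbb Q_p]\ge2a-1$. Then $X=(\mathbb Z/p)^{2a}$ embeds in $\Omega$. Let $c$ be a nondegenerate form on $X$, so that $h(c)=d$. Use the orbit data $(X,c,1)$ and $(Y,0,1)$, where $|Y|\le p$.

- If $Y=0$, then $R=R^*$ has rank $2a$ and $\nu(\sigma)=d$.
- If $|Y|=p$, then $R\cong(\mathbb Z/p)^{2a-2}$ is not a characteristic subgroup of $R^*\cong(\mathbb Z/p)^{2a-1}$.
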